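\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\bM{\mathbb{M}}
\def\bP{\mathbb{P}}
\def\bC{\mathbb{C}}
\def\GL{\mathrm{GL}}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{diag}}
\def\ffi{\varphi}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\baselineskip=16pt
\allowdisplaybreaks

\centerline{\LARGE Joint concavity and convexity of multiplicative}
\medskip
\centerline{\LARGE matrix trace and norm functions}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider functions of several positive definite matrices that are unitarily invariant,
additive for direct sums and multiplicative for tensor products. We prove that such a
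function is jointly concave (convex) as soon as it is so up to a factor polynomial in the
dimension. Consequently, it is jointly concave (convex) if and only if it has this property
in each variable separately and on scalars. For the corresponding matrix functions,
convexity under one symmetric norm implies convexity under all of them. The theorems of
Lieb, Ando, Epstein and Zhang are special cases. As an application we find all real
$p,q,s,t$ for which $\Tr(A^p\,\#_t\,B^q)^s$ is jointly concave or jointly convex.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification:}
Primary 15A45, 15A60, 47A64; Secondary 81P17

\bigskip\noindent
{\it Key words and phrases:}
Trace functions, joint concavity, joint convexity, symmetric norms, symmetric anti-norms,
geometric mean, Schur--Weyl duality
\end{abstract}

\section*{Introduction}

Three kinds of functions of positive definite matrices appear in this paper:
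\begin{itemize}
\item[(i)] $F(A,B)=(B^{q/2}K^*A^pKB^{q/2})^s$,
\item[(ii)] $F(A,B)=(A^p\,\#_t\,B^q)^s$,
\item[(iii)] any positive definite $F(A_1,\dots,A_k)$ that is compatible with unitary
conjugation, direct sums and tensor products.
\end{itemize}
In (i), $K$ is a fixed matrix. In (ii), $A\,\#_t\,B:=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2}$
with $t$ real. Fixed coefficients such as $K$ are also allowed in (iii). This class then
contains (i), (ii), every positive definite expression built from products, adjoints and
real powers of positive definite factors, and the log-Euclidean and Karcher means. We ask
when $\Tr F$ is jointly concave or convex in all dimensions, and when a symmetric norm or
anti-norm can replace the trace.

For (i) the answer took forty-five years. The case $s=1$ is due to Lieb \cite{Li} and Ando
\cite{An}, and the case $q=0$ to Epstein \cite{Ep} and Carlen and Lieb \cite{CL}. Hiai
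\cite{Hi1,Hi2} obtained the whole concavity range by Epstein's method and gave necessary
conditions for convexity. Carlen, Frank and Lieb \cite{CFL} conjectured that these
conditions are sufficient, extending a conjecture of Audenaert and Datta \cite{AD}, and
Zhang \cite{Z1} proved this by a variational formula. Huang \cite{Hu} passed from the trace
to monotone concave symmetric functionals. Zhou \cite{Zho} recently lifted the trace
theorems for (i), with positive linear maps inserted, to Horn inequalities. For (ii) there
are partial results in \cite{Hi1,Hi3,Z2}, recalled in Section 3.

Two features of the answer for (i) call for an explanation. First, the necessary conditions
of \cite[Section 4]{Hi1} come from two crude tests: one freezes all variables but one, or
one takes all variables to be scalars. Nothing more turned out to be needed. Second, Hiai
found the exact convexity range for the operator norm by a short argument
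\cite[Section 5]{Hi1}, and the much harder problem for the trace has the same answer.
We prove that both facts hold throughout the class (iii). They follow from one principle:
\begin{quote}
\it A multiplicative trace function that is concave, or convex, up to a factor polynomial in
the dimension is concave, or convex, exactly.
\end{quote}
Joint concavity thus becomes equivalent to monotonicity together with a bound on the degree.
Joint convexity has a similar description. For (i), these conditions follow at once from
operator monotonicity and operator convexity of powers.

The proof takes tensor powers. This alone gains nothing, because the dimension grows
exponentially and so does the factor lost. But a tensor power splits into blocks of
polynomial size, and a binomial formula lets us apply the approximate inequality to the
blocks only. The ingredients are familiar. Tensor powers and pinching go back to Hiai and
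Petz \cite{HP1}, and the small size of the Schur--Weyl blocks is exploited in
\cite{Ha,KW,YCE}. Asymptotic arguments were used to prove the theorems of Lieb and of Lieb
and Ruskai in \cite{BS,CSW}. Axioms like ours, with data processing added as a further
axiom, underlie the work on asymptotic spectra in \cite{PVW}. To our knowledge, the
principle above and the resulting equivalences are new.

Section 1 proves the principle and the equivalence of joint and separate concavity or
convexity. Section 2 treats symmetric norms and anti-norms. Sections 3 and 4 determine the
exact parameter range for (ii), with sufficiency in the former and necessity in the latter.
Section 5 gives a version for relative entropies and shows that multiplicativity cannot be
dropped.

\section{Trace functions of multiplicative type}

Let $\bM_n$, $\bP_n$ and $\GL_n$ denote the complex, the positive definite and the invertible
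$n\times n$ matrices. Fix $k\ge1$ and $l\ge0$. We write $X=(A_1,\dots,A_k)\in\bP_n^k$ for the
variables and $K=(K_1,\dots,K_l)\in\GL_n^l$ for the coefficients. All operations on tuples,
and the order, are taken entry by entry.

A {\it multiplicative trace function} assigns a number $Q(X;K)>0$ to each such pair, for
every $n$, in such a way that
\begin{itemize}
\item[(T1)] $Q(U^*XU;U^*KU)=Q(X;K)$ for every unitary $U$,
\item[(T2)] $Q(X\oplus X';K\oplus K')=Q(X;K)+Q(X';K')$,
\item[(T3)] $Q(X\otimes X';K\otimes K')=Q(X;K)\,Q(X';K')$,
\item[(T4)] $Q(a_1,\dots,a_k;1,\dots,1)=a_1^{\alpha_1}\cdots a_k^{\alpha_k}$ when $n=1$, for
some real $\alpha_1,\dots,\alpha_k$.
\end{itemize}
For measurable $Q$, (T4) follows from (T3). We call the $\alpha_j$ the {\it exponents} and
$\theta:=\sum_j\alpha_j$ the {\it degree}. By (T3) and (T4), $Q$ is homogeneous of degree
$\alpha_j$ in $A_j$. Concavity, convexity and monotonicity always refer to $X$, and are
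required for every $n$ and every fixed $K$. We often omit $K$ from the notation.

Let $C_n:=Cn^c$, where $C\ge1$ and $c\ge0$ are constants. We call $Q$ {\it roughly convex}
if, for some choice of these constants,
$$
Q(wX+w'Y)\le C_n\{wQ(X)+w'Q(Y)\}
$$
for all $n$, $X$, $Y$, $K$ and all $w,w'>0$ with $w+w'=1$. {\it Roughly concave} means that
$wQ(X)+w'Q(Y)\le C_nQ(wX+w'Y)$. With all other arguments fixed, $Q$ is {\it roughly
increasing} in $A_j$ if $A_j\le A_j'$ implies $Q(A_j)\le C_nQ(A_j')$, and {\it roughly
decreasing} if it implies $Q(A_j')\le C_nQ(A_j)$. It is {\it roughly subadditive} in $A_j$ if
$Q(A_j+A_j')\le C_n\{Q(A_j)+Q(A_j')\}$. The constants $C,c$ never depend on the matrices. We
use the same terms for other non-negative functions.

\begin{thm}\label{T-1.1}
A roughly convex multiplicative trace function is jointly convex. A roughly concave one is
jointly concave.
\end{thm}

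\begin{thm}\label{T-1.2}
Let $Q$ be a multiplicative trace function.
\begin{itemize}
\item[\rm(1)] The following are equivalent:
\begin{itemize}
\item[\rm(a)] $Q$ is jointly concave.
\item[\rm(b)] $Q$ is concave in each $A_j$ separately, and $\prod_ja_j^{\alpha_j}$ is concave
on $(0,\infty)^k$.
\item[\rm(c)] $\theta\le1$, and $Q$ is roughly increasing in each $A_j$.
\end{itemize}
\item[\rm(2)] The following are equivalent:
\begin{itemize}
\item[\rm(a)] $Q$ is jointly convex.
\item[\rm(b)] $Q$ is convex in each $A_j$ separately, and $\prod_ja_j^{\alpha_j}$ is convex
on $(0,\infty)^k$.
\item[\rm(c)] Either no exponent is positive, or exactly one is positive and $\theta\ge1$.
Moreover, $Q$ is roughly decreasing in $A_j$ when $\alpha_j\le0$, and roughly subadditive in
$A_j$ when $\alpha_j>0$.
\end{itemize}
\end{itemize}
\end{thm}

We need some standard representation theory (see \cite[Lecture 6]{FH} and
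\cite[Chapter I]{Ma}). Fix $n$, and let $\Lambda_N$ be the set of partitions of $N$ with at
most $n$ rows. For $\lambda\in\Lambda_N$ let $(\pi_\lambda,V_\lambda)$ be the corresponding
irreducible polynomial representation of $\GL_n$, with an inner product invariant under the
unitary group. The empty partition gives the trivial representation.
\begin{itemize}
\item[(R1)] By Schur--Weyl duality there are integers $d_\lambda\ge1$ and a unitary
equivalence, independent of $G\in\GL_n$,
$$
G^{\otimes N}\cong\bigoplus_{\lambda\in\Lambda_N}\pi_\lambda(G)^{\oplus d_\lambda}.
$$
\item[(R2)] For $\mu\in\Lambda_m$ and $\nu\in\Lambda_{N-m}$, the space $V_\mu\otimes V_\nu$ is
the orthogonal sum of the ranges of isometric intertwiners
$$
W_{\mu\nu}^{\lambda,r}:V_\lambda\to V_\mu\otimes V_\nu,\qquad
\lambda\in\Lambda_N,\quad1\le r\le c_{\mu\nu}^\lambda.
$$
The multiplicity $c_{\mu\nu}^\lambda$ is zero unless the diagram of $\lambda$ contains those
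of $\mu$ and $\nu$.
\item[(R3)] $|\Lambda_N|\le(N+1)^n$ and, by Weyl's formula,
$\dim V_\lambda\le(N+1)^{n(n-1)/2}$.
\end{itemize}
In particular, $\pi_\lambda(A)$ is positive definite when $A$ is. The next lemma is the
binomial formula for $\pi_\lambda$.

\begin{lemma}\label{L-1.3}
Let $w,w'>0$ with $w+w'=1$. For $\mu\in\Lambda_m$ and $\nu\in\Lambda_{N-m}$ put
$$
\omega_{\mu\nu}:=\binom Nm w^m(w')^{N-m}d_\mu d_\nu.
$$
Then for $A,B\in\bP_n$ and $\lambda\in\Lambda_N$,
\begin{equation}\label{F-1.1}
d_\lambda\,\pi_\lambda(wA+w'B)=\sum_{\mu,\nu,r}\omega_{\mu\nu}\,
(W_{\mu\nu}^{\lambda,r})^*\bigl(\pi_\mu(A)\otimes\pi_\nu(B)\bigr)W_{\mu\nu}^{\lambda,r},
\end{equation}
where the sum is over $|\mu|+|\nu|=N$ and $1\le r\le c_{\mu\nu}^\lambda$. Moreover,
$\sum_{\mu,\nu,r}\omega_{\mu\nu}=d_\lambda$.
\end{lemma}

\begin{proof}
Choose isometric intertwiners $J_1,\dots,J_{d_\lambda}:V_\lambda\to(\bC^n)^{\otimes N}$ with
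mutually orthogonal ranges, and put $E(T):=\sum_eJ_e^*TJ_e$. By Schur's lemma, such families
are the orthonormal bases of the space of intertwiners, for the inner product defined by
$J^*J'=\<J,J'\>I$. Hence $E$ does not depend on the choice. A permutation of the tensor
factors carries one such family to another, so $E(T)$ is unchanged when $T$ is conjugated by
a permutation. Therefore
$$
d_\lambda\,\pi_\lambda(wA+w'B)=E\bigl((wA+w'B)^{\otimes N}\bigr)
=\sum_{m=0}^N\binom Nm w^m(w')^{N-m}E\bigl(A^{\otimes m}\otimes B^{\otimes(N-m)}\bigr).
$$
To compute the $m$th term, use (R1) to write
$$
(\bC^n)^{\otimes m}\otimes(\bC^n)^{\otimes(N-m)}
\cong\bigoplus_{\mu,\nu}(V_\mu\otimes V_\nu)^{\oplus d_\mu d_\nu}.
$$
Take for the $J_e$ the maps $W_{\mu\nu}^{\lambda,r}$ into each summand. The operator
$A^{\otimes m}\otimes B^{\otimes(N-m)}$ acts on such a summand as
$\pi_\mu(A)\otimes\pi_\nu(B)$, which gives \eqref{F-1.1}. The last assertion is the case
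$A=B=I$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-1.1}.}\enspace
Let $Q$ be roughly convex. Fix $n,X,Y,K,w,w'$ and put $\bar X:=wX+w'Y$. For $N\ge1$ let
$$
L:=(N+1)^{2n^2},\qquad\Gamma:=C_L^{\lceil\log_2L\rceil}.
$$
Then $\log\Gamma=O(\log^2N)$, so $\Gamma^{1/N}\to1$. Splitting a convex combination
repeatedly into two halves shows that
\begin{equation}\label{F-1.2}
Q\Bigl(\sum_iw_iZ_i\Bigr)\le\Gamma\sum_iw_iQ(Z_i)
\end{equation}
for convex combinations of at most $L$ tuples of matrices of size at most $L$, with common
coefficients. By (R3), these bounds hold in both uses of \eqref{F-1.2} below.

A tuple acting on $V_\lambda$ is always taken with the coefficients $\pi_\lambda(K)$. By
(T1)--(T3) and (R1),
\begin{equation}\label{F-1.3}
Q(X)^m=\sum_{\mu\in\Lambda_m}d_\mu Q(\pi_\mu(X)),\qquad m\ge0,
\end{equation}
and likewise for $Y$ and $\bar X$. Put
$$
Z_{\mu\nu}^{\lambda,r}:=(W_{\mu\nu}^{\lambda,r})^*
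\bigl(\pi_\mu(X)\otimes\pi_\nu(Y)\bigr)W_{\mu\nu}^{\lambda,r}.
$$
By Lemma \ref{L-1.3}, $\pi_\lambda(\bar X)$ is a convex combination of these tuples, with
weights $\omega_{\mu\nu}/d_\lambda$. Hence
\begin{equation}\label{F-1.4}
d_\lambda Q(\pi_\lambda(\bar X))\le
\Gamma\sum_{\mu,\nu,r}\omega_{\mu\nu}Q(Z_{\mu\nu}^{\lambda,r}).
\end{equation}

Next fix $\mu,\nu$, and let $M$ be the number of summands in (R2). Let $U$ be the unitary on
$V_\mu\otimes V_\nu$ that multiplies these summands by the $M$ different $M$th roots of unity.
Then
$$
\frac1M\sum_{i=0}^{M-1}U^{-i}\bigl(\pi_\mu(X)\otimes\pi_\nu(Y)\bigr)U^i
\cong\bigoplus_{\lambda,r}Z_{\mu\nu}^{\lambda,r}.
$$
The coefficients $\pi_\mu(K)\otimes\pi_\nu(K)\cong\bigoplus_{\lambda,r}\pi_\lambda(K)$ are
block diagonal, so they commute with $U$. Thus \eqref{F-1.2} and (T1)--(T3) give
\begin{equation}\label{F-1.5}
\sum_{\lambda,r}Q(Z_{\mu\nu}^{\lambda,r})\le\Gamma\,Q(\pi_\mu(X))\,Q(\pi_\nu(Y)).
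\end{equation}

Sum \eqref{F-1.4} over $\lambda$, and then use \eqref{F-1.5} and \eqref{F-1.3}. We obtain
$$
Q(\bar X)^N\le\Gamma^2\sum_{m=0}^N\binom Nm w^m(w')^{N-m}Q(X)^mQ(Y)^{N-m}
=\Gamma^2\{wQ(X)+w'Q(Y)\}^N.
$$
Taking $N$th roots and letting $N\to\infty$ proves convexity. If $Q$ is roughly concave, the
same proof applies with the inequalities reversed and $\Gamma^{-1}$ in place of $\Gamma$.\qed

\bigskip\noindent
{\it Proof of Theorem \ref{T-1.2}.}\enspace
In both parts, (a) $\Rightarrow$ (b) is trivial.

(1)\enspace Assume (b). Concavity of $x^\theta$ gives $\theta\le1$. A positive concave
function on $[0,\infty)$ is non-decreasing. Applying this to $x\mapsto Q(A_j+xH)$ with
$H\ge0$ shows that $Q$ is increasing in $A_j$, so (c) holds.

Assume (c), and let $\bar X=wX+w'Y$. Since $\bar X\ge wX$,
$$
C_n^kQ(\bar X)\ge Q(wX)=w^\theta Q(X)\ge wQ(X).
$$
In the same way $C_n^kQ(\bar X)\ge w'Q(Y)$. Hence $Q$ is roughly concave, and Theorem
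\ref{T-1.1} gives (a).

(2)\enspace Assume (b). If $x^\alpha y^\beta$ is convex and $\alpha>0$, its Hessian shows that
$\alpha\ge1$ and $\beta(1-\alpha-\beta)\ge0$. Hence $\beta\le0$ and $\alpha+\beta\ge1$. This
excludes two positive exponents. Setting all other variables equal, it also gives
$\theta\ge1$ when one exponent is positive.

Being convex in $A_j$, $Q$ is continuous in $A_j$. If $\alpha_j\le0$ and $H>0$, the convex
function
$$
x\longmapsto Q(A_j+xH)=x^{\alpha_j}Q(x^{-1}A_j+H)
$$
stays bounded as $x\to\infty$, so it is non-increasing. By continuity, $Q$ is decreasing in
$A_j$. If $\alpha_j>0$, convexity and homogeneity give
$Q(A_j+A_j')\le2^{\alpha_j-1}\{Q(A_j)+Q(A_j')\}$. Thus (c) holds.

Assume (c), and let $\bar X=wX+w'Y$. Suppose first that no exponent is positive. By symmetry
we may take $w\ge1/2$. Then $\bar X\ge X/2$, so
$$
Q(\bar X)\le C_n^k2^{-\theta}Q(X)\le C_n^k2^{1-\theta}wQ(X).
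$$
Suppose next that $\alpha_1>0$. Write $X=(A,B)$, $Y=(A',B')$ and $\bar X=(\bar A,\bar B)$,
where $B$, $B'$ and $\bar B$ collect the last $k-1$ variables. Since $\bar B\ge wB$,
$\bar B\ge w'B'$ and $\theta\ge1$,
\begin{align*}
Q(\bar X)&\le C_n\{Q(wA,\bar B)+Q(w'A',\bar B)\}\\
&\le C_n^k\{Q(wX)+Q(w'Y)\}\le C_n^k\{wQ(X)+w'Q(Y)\}.
\end{align*}
In both cases $Q$ is roughly convex, and Theorem \ref{T-1.1} gives (a).\qed

\section{Norm functions of multiplicative type}

A {\it multiplicative matrix function} assigns to $(X;K)\in\bP_n^k\times\GL_n^l$ a matrix
$F(X;K)\in\bP_n$, for every $n$, in such a way that
\begin{align*}
F(U^*XU;U^*KU)&=U^*F(X;K)U\quad\mbox{for every unitary $U$},\\
F(X\oplus X';K\oplus K')&=F(X;K)\oplus F(X';K'),\\
F(X\otimes X';K\otimes K')&=F(X;K)\otimes F(X';K'),
\end{align*}
and (T4) holds for $F$. This is the class (iii) of the Introduction. Every real power $F^s$
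is again in the class, and $\Tr F$ is a multiplicative trace function.

Symmetric norms are the unitarily invariant norms. We write $\|\cdot\|_\infty$ for the
operator norm. For $H\ge0$, let $\|H\|_{(j)}$ be the sum of the $j$ largest eigenvalues and
$\|H\|_{\{j\}}$ the sum of the $j$ smallest. A symmetric anti-norm $\|\cdot\|_!$ is a
non-negative continuous functional on positive semidefinite matrices that is positively
homogeneous, unitarily invariant and superadditive \cite{BH}.

We use the two Ky Fan principles. If $\|H\|_{(j)}\le\|H'\|_{(j)}$ for all $j$, then
$\|H\|\le\|H'\|$ for all symmetric norms \cite[Theorem IV.2.2]{Bh}. The same holds for
$\|\cdot\|_{\{j\}}$ and symmetric anti-norms \cite[Lemma 4.2]{BH}. Applied to diagonal
matrices of ordered eigenvalues, they reduce convexity of $\|F\|$ to that of the
$\|F\|_{(j)}$, and concavity of $\|F\|_!$ to that of the $\|F\|_{\{j\}}$.

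\begin{thm}\label{T-2.1}
For a multiplicative matrix function $F$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] For every $n$, $\|F\|$ is jointly convex for every symmetric norm on $\bM_n$.
\item[\rm(b)] For every $n$, $\|F\|$ is jointly convex for some symmetric norm on $\bM_n$.
\item[\rm(c)] $\Tr F$ is roughly convex.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (a) implies (b). A symmetric norm can be normalized so that
$\|H\|_\infty\le\|H\|\le\Tr H\le n\|H\|_\infty$ for $H\ge0$. Hence (b) implies (c).

Assume (c), and fix $1\le j\le n$. Let $\Lambda_N^j$ consist of the partitions of $N$ with at
most $j$ rows. For $H\in\bP_n$ put
$$
\sigma_N(H):=\sum_{\lambda\in\Lambda_N^j}d_\lambda\Tr\pi_\lambda(H).
$$
We claim that
\begin{equation}\label{F-2.1}
\|H\|_{(j)}^N\le\sigma_N(H)\le(N+1)^{n^2}\|H\|_{(j)}^N.
\end{equation}
Let $h_1\ge\dots\ge h_n$ be the eigenvalues of $H$. Then $\Tr\pi_\lambda(H)$ is the Schur
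polynomial $\mathsf s_\lambda(h_1,\dots,h_n)$, a sum of $\dim V_\lambda$ monomials. For
$\lambda\in\Lambda_N^j$ the largest of them is $h_1^{\lambda_1}\cdots h_j^{\lambda_j}$, and it
also occurs in $\mathsf s_\lambda(h_1,\dots,h_j)$. Hence
$$
\mathsf s_\lambda(h_1,\dots,h_j)\le\Tr\pi_\lambda(H)
\le(\dim V_\lambda)\,\mathsf s_\lambda(h_1,\dots,h_j).
$$
Since $\sum_{\lambda\in\Lambda_N^j}d_\lambda\mathsf s_\lambda(h_1,\dots,h_j)
=(h_1+\dots+h_j)^N$, the claim follows from (R3).

Now take $Q=\Tr F$ in the proof of Theorem \ref{T-1.1}. Comparing the blocks in
$F(X^{\otimes N};K^{\otimes N})=F(X;K)^{\otimes N}$ gives
$F(\pi_\lambda(X);\pi_\lambda(K))=\pi_\lambda(F(X;K))$. Sum \eqref{F-1.4} over
$\lambda\in\Lambda_N^j$ only. By (R2), only partitions $\mu,\nu$ with at most $j$ rows occur
on the right. All terms in \eqref{F-1.5} are positive, so we get
$$
\sigma_N(F(\bar X))\le\Gamma^2\sum_{m=0}^N\binom Nm w^m(w')^{N-m}
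\sigma_m(F(X))\,\sigma_{N-m}(F(Y)).
$$
By \eqref{F-2.1},
$$
\|F(\bar X)\|_{(j)}^N\le\Gamma^2(N+1)^{2n^2}
\bigl\{w\|F(X)\|_{(j)}+w'\|F(Y)\|_{(j)}\bigr\}^N.
$$
Taking $N$th roots and letting $N\to\infty$ shows that $\|F\|_{(j)}$ is jointly convex. This
proves (a).
\end{proof}

For $s>0$ we have $\|F\|_\infty^s\le\Tr F^s\le n\|F\|_\infty^s$. Rough monotonicity and rough
subadditivity are preserved under positive powers. Theorems \ref{T-1.2} and \ref{T-2.1}
therefore give the following criterion, in which $s$ enters only through the degree.

\begin{cor}\label{C-2.2}
Let $F$ be a multiplicative matrix function with exponents $\alpha_j$ and degree $\theta$, and
let $s>0$.
\begin{itemize}
\item[\rm(1)] $\Tr F^s$ is jointly concave if and only if $s\theta\le1$ and $\|F\|_\infty$ is
roughly increasing in each variable.
\item[\rm(2)] $\Tr F^s$ is jointly convex if and only if both of the following hold:
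\begin{itemize}
\item either no $\alpha_j$ is positive, or exactly one is positive and $s\theta\ge1$;
\item $\|F\|_\infty$ is roughly decreasing in $A_j$ when $\alpha_j\le0$, and roughly
subadditive in $A_j$ when $\alpha_j>0$.
\end{itemize}
In that case $\|F^s\|$ is jointly convex for every symmetric norm.
\end{itemize}
\end{cor}

\begin{example}\label{E-2.3}\rm
Let $F=B^{q/2}K^*A^pKB^{q/2}$. Its operator norm is the largest eigenvalue of $K^*A^pKB^q$.
As a function of $A$, this is increasing for $0\le p\le1$ and decreasing for $-1\le p\le0$.
For $1\le p\le2$ it is convex and homogeneous, hence roughly subadditive. The same holds for
$B$ and $q$. So $\Tr F^s$ is jointly concave for $0\le p,q\le1$ and $s>0$ with $s(p+q)\le1$.
It is jointly convex for $-1\le p,q\le0$ and $s>0$, and for $1\le p\le2$, $-1\le q\le0$ and
$s>0$ with $s(p+q)\ge1$.

This is the known theorem for (i) \cite{Hi2,Z1}, obtained here without Lieb's theorem. In
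particular, the operator norm result \cite[Theorem 5.1]{Hi1} already implies, through Theorem
\ref{T-2.1}, the conjecture of Carlen, Frank and Lieb.
\end{example}

The next corollary replaces the two powers in Lieb's theorem by arbitrary monotone functions
of the class (iii). The passage to anti-norms by idempotents follows an idea of Huang
\cite{Hu}.

\begin{cor}\label{C-2.4}
Let $M_1,M_2$ be multiplicative matrix functions of degrees $\theta_1,\theta_2$ that are
increasing for the operator order. For $K\in\GL_n$ put $F:=M_1^{1/2}K^*M_2KM_1^{1/2}$. If
$s>0$ and $s(\theta_1+\theta_2)\le1$, then $\|F^s\|_!$ is jointly concave for every symmetric
anti-norm.
\end{cor}

\begin{proof}
The norm $\|F\|_\infty$ is increasing. By Corollary \ref{C-2.2},
$\Tr|M_2^{1/2}KM_1^{1/2}|^{2s}$ is jointly concave. By continuity this remains true for
singular $K$. It therefore suffices to show that
$$
\|F^s\|_{\{j\}}=\min_P\Tr|M_2^{1/2}KPM_1^{1/2}|^{2s},
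$$
where $P$ runs over all idempotents of rank $j$.

Put $G:=M_2^{1/2}KM_1^{1/2}$. Then $M_2^{1/2}KPM_1^{1/2}=GP'$, where
$P':=M_1^{-1/2}PM_1^{1/2}$ also runs over all idempotents of rank $j$. On the range of $P'$
the map $GP'$ agrees with $G$. By the minimax principle, its $j$ non-zero singular values
dominate the $j$ smallest singular values of $G$. Equality holds when $P'$ projects
orthogonally onto the span of eigenvectors of $G^*G$ for its $j$ smallest eigenvalues.
\end{proof}

For instance, $M_1$ and $M_2$ may be weighted Karcher means of
$A_1^{p_1},\dots,A_k^{p_k}$ with $0\le p_j\le1$. These are multiplicative by the Karcher
equation and increasing by \cite{LL}.

\section{Functions involving geometric means}

We now turn to (ii). If $p=0$, $q=0$ or $t\in\{0,1\}$, the function is a power of a single
matrix. In the other cases with $s\ne0$, the identities
$$
(A^p\,\#_t\,B^q)^s=(A^{-p}\,\#_t\,B^{-q})^{-s}=(B^q\,\#_{1-t}\,A^p)^s
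$$
allow us to assume that $s>0$ and $t>0$.

\begin{thm}\label{T-3.1}
Let $p,q\ne0$, $s>0$, $t>0$ and $t\ne1$. Put $F(A,B):=(A^p\,\#_t\,B^q)^s$ and
$\theta:=s\{(1-t)p+tq\}$.
\begin{itemize}
\item[\rm(1)] $\Tr F$ is jointly concave in all dimensions if and only if $\theta\le1$ and one
of the following holds:
$$
\begin{cases}
0<t<1,\quad0<p,q\le1,\\
t=2,\quad-1\le p<0,\quad0<q\le1/2.
\end{cases}
$$
In these cases $\|F\|_!$ is jointly concave for every symmetric anti-norm.
\item[\rm(2)] $\Tr F$ is jointly convex in all dimensions if and only if one of the following
holds:
$$
\begin{cases}
0<t<1,\quad-1\le p,q<0,\\
t=2,\quad0<p\le1,\quad-1/2\le q<0,\\
1<t\le2,\quad0<p\le1,\quad1/2\le q\le1,\quad\theta\ge1,\\
t=2,\quad-2\le p\le-1,\quad-1/2\le q<0,\quad\theta\ge1,\\
2<t\le3,\quad p=-1,\quad-1/2\le q<0,\quad\theta\ge1.
\end{cases}
$$
In these cases $\|F\|$ is jointly convex for every symmetric norm.
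\end{itemize}
\end{thm}

Since $A^p\,\#_2\,B^q=B^qA^{-p}B^q$, the slice $t=2$ is the known result for (i) with $K=I$.
For $0<t<1$, concavity was proved in \cite[Theorem 2.2]{Hi1} when $s\le1/\max\{p,q\}$.
Convexity of the trace at $t=3$ follows from \cite{Z2}, and the case $p=q=1/s$ is examined in
\cite[Section 5]{Hi3}. We know of no earlier determination of the whole range.

Put $a:=|p|$ and $b:=|q|$. For $S,T\in\bP_n$ define
$$
h(S,T):=\begin{cases}
\|S^a\,\#_t\,T^b\|_\infty&\mbox{if }0<t<1,\\
\|S^{-a}\,\#_t\,T^b\|_\infty&\mbox{if }t>1.
\end{cases}
$$
This function is homogeneous of positive degree in each variable. We have
$$
\|A^p\,\#_t\,B^q\|_\infty=h(A^{\pm1},B^{\pm1}),
$$
where the two signs are those of the exponents $(1-t)p$ and $tq$. Write (M) for ``roughly
increasing'' and (S) for ``roughly subadditive''. Since inversion reverses the order,
Corollary \ref{C-2.2} takes the following form.
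\begin{itemize}
\item[($*$)] $\Tr F$ is jointly concave exactly when both signs are $+$, $h$ has (M) in both
variables, and $\theta\le1$. It is jointly convex in exactly two situations. In the first,
both signs are $-$ and $h$ has (M) in both variables. In the second, just one sign is $+$,
$h$ has (S) in that variable and (M) in the other, and $\theta\ge1$.
\end{itemize}
For $t>1$ we put $\beta:=t-1$, $Z:=S^a$ and $Y:=T^b$, so that
\begin{equation}\label{F-3.1}
h(S,T)=\bigl\|Y^{1/2}(Y^{1/2}ZY^{1/2})^\beta Y^{1/2}\bigr\|_\infty.
\end{equation}

\begin{lemma}\label{L-3.2}
\begin{itemize}
\item[\rm(1)] Let $0<t<1$. Then $h$ has {\rm(M)} in $S$ if $a\le1$, and in $T$ if $b\le1$.
\item[\rm(2)] Let $1<t\le2$. Then $h$ has {\rm(M)} in $S$ if $a\le1$, and {\rm(S)} in $T$ if
$1/2\le b\le1$.
\item[\rm(3)] Let $2\le t\le3$. Then $h$ has {\rm(M)} in $T$ if $b\le1/2$. It has {\rm(S)} in
$S$ if $a=1$, and also if $t=2$ and $1\le a\le2$.
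\end{itemize}
\end{lemma}

\begin{proof}
We use that $x^\gamma$ is operator monotone and operator concave for $0\le\gamma\le1$, and
operator convex for $1\le\gamma\le2$. We also use that $\#_\gamma$ is monotone and jointly
concave for $0\le\gamma\le1$ \cite{KA}. These facts give (1) at once.

(2)\enspace The first assertion is clear from \eqref{F-3.1}. For the second, note that
$$
h(S,T)\le1\iff Y\le(Y^{-1/2}Z^{-1}Y^{-1/2})^\beta
\iff T^{2b}\le T^b\,\#_\beta\,Z^{-1}.
$$
In the last inequality the left side is operator convex in $T$ and the right side is operator
concave. So $\{T:h(S,T)\le1\}$ is a convex set. By homogeneity, its gauge is
$h(S,\cdot)^{1/(b\beta+b)}$. This gauge is subadditive, which gives (S).

(3)\enspace Apply $(GG^*)^\beta=G(G^*G)^{\beta-1}G^*$ with $G=Y^{1/2}Z^{1/2}$. It shows that
$h(S,T)$ is the largest eigenvalue of the product of the positive definite matrices
$$
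T^{2b}\quad\mbox{and}\quad Z^{1/2}(Z^{1/2}T^bZ^{1/2})^{\beta-1}Z^{1/2}.
$$
Both increase with $T$ when $b\le1/2$ and $0\le\beta-1\le1$. This gives (M). If $a=1$, or if
$\beta=1$ and $1\le a\le2$, the matrix in \eqref{F-3.1} is operator convex in $S$. Then $h$ is
convex and homogeneous in $S$, which gives (S).
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-3.1}, sufficiency.}\enspace
The assertions on the trace follow from ($*$) and Lemma \ref{L-3.2}. Those on norms then
follow from Corollary \ref{C-2.2}. For anti-norms apply Corollary \ref{C-2.4} with $K=I$.
Take $M_1=A^p\,\#_t\,B^q$ and $M_2=I$ when $0<t<1$, and $M_1=B^{2q}$ and $M_2=A^{-p}$ when
$t=2$.\qed

\bigskip
Necessity is proved in Section 4. We record the special case of the quasi-geometric means of
\cite{Hi3}, together with its limit, a relative entropy considered by Hiai and Petz
\cite{HP2}.

\begin{cor}\label{C-3.3}
Let $p>0$ and $t>1$. Then $\Tr(A^p\,\#_t\,B^p)^{1/p}$ is jointly convex in all dimensions if
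and only if $t\le2$ and $1/2\le p\le1$. For $1/2\le p\le1$ the function
$$
(A,B)\longmapsto\frac1p\,\Tr B\log(B^{p/2}A^{-p}B^{p/2})
$$
is jointly convex.
\end{cor}

Indeed, the first assertion is the case $q=p=1/s$ of Theorem \ref{T-3.1}\,(2). The function in
the second is the limit of $(t-1)^{-1}\{\Tr(A^p\,\#_t\,B^p)^{1/p}-\Tr B\}$ as $t\searrow1$.

\section{Necessary conditions}

We keep the notation of Section 3. By ($*$), the next proposition completes the proof of
Theorem \ref{T-3.1}.

\begin{prop}\label{P-4.1}
\begin{itemize}
\item[\rm(1)] Let $0<t<1$. Then $h$ has {\rm(S)} in neither variable. Property {\rm(M)} in $S$
implies $a\le1$, and {\rm(M)} in $T$ implies $b\le1$.
\item[\rm(2)] Let $t>1$. Property {\rm(M)} in $T$ implies $t\ge2$ and $b\le1/2$. Property
{\rm(S)} in $T$ implies $t\le2$ and $1/2\le b\le1$.
\item[\rm(3)] Let $t>1$. Property {\rm(M)} in $S$ implies $t\le2$ and $a\le1$. Property
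{\rm(S)} in $S$ implies $1\le a\le2$. If $t>2$, it implies moreover that $a=1$ and $t\le3$.
\end{itemize}
\end{prop}

\begin{proof}
Only dimensions $2$ and $3$ are used, so the factor $C_n$ is a constant. Properties (M) and
(S) extend by continuity to the semidefinite matrices that occur below. We let
$\delta\searrow0$, and write $f\asymp g$ when $f/g$ stays between two positive constants.

For $0\le\eta\le\delta^2$ put
$$
R_\pm:=\begin{bmatrix}\delta^2+\eta&\pm\delta\\\pm\delta&1\end{bmatrix},\qquad
P_0:=\begin{bmatrix}0&0\\0&1\end{bmatrix},\qquad
P_1:=\delta\begin{bmatrix}1&1\\1&1\end{bmatrix}.
$$
For $R_\pm$ and $P_0+P_1$ the larger eigenvalue tends to $1$, and the first coordinate of its
unit eigenvector has modulus $\asymp\delta$. The determinants are $\eta$ and $\delta$,
respectively. Write $[H]$ for the $(1,1)$ entry of $H$. Then for each fixed $\gamma>0$,
\begin{equation}\label{F-4.1}
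\begin{gathered}
{[R_\pm^\gamma]}\asymp\delta^2+\eta^\gamma,\qquad
[(R_++R_-)^\gamma]\asymp\delta^{2\gamma},\\
[P_0^\gamma]=0,\qquad[P_1^\gamma]\asymp\delta^\gamma,\qquad
[(P_0+P_1)^\gamma]\asymp\delta^2+\delta^\gamma.
\end{gathered}
\end{equation}
Using $R_\pm$ with $\eta=0$, and then the pair $P_0,P_1$, we find that for the function
$S\mapsto[S^\gamma]$,
\begin{equation}\label{F-4.2}
\mbox{(M) implies $\gamma\le1$,}\qquad\mbox{(S) implies $1\le\gamma\le2$.}
\end{equation}

(1)\enspace For a unit vector $v$ we have $h(S,vv^*)=\<v,S^{-a}v\>^{t-1}$. If $h$ has (M) in
$S$, then \eqref{F-4.2}, applied to $S^{-1}$, gives $a\le1$. For $v=(1,1)/\sqrt2$, the
matrices $\diag(1,\delta)$ and $\diag(\delta,1)$ violate (S). The variable $T$ is treated by
symmetry.

(2)\enspace For a unit vector $v$, formula \eqref{F-3.1} gives
$$
\ffi(T):=h(vv^*,T)=\<v,T^bv\>^{\beta-1}\<v,T^{2b}v\>,
$$
with $\ffi(T)=0$ if $Tv=0$. First take $v$ proportional to $(1,\delta)$, and let
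$T_y:=\diag(y^{1/b},1)$. Then
$$
\ffi(T_y)\asymp(y+\delta^2)^{\beta-1}(y^2+\delta^2).
$$
Since $\ffi(T_0)\asymp\delta^{2\beta}$ and $\ffi(T_\delta)\asymp\delta^{\beta+1}$, property
(M) implies $\beta\ge1$.

Suppose that $\beta>1$, and let $y:=\delta^{2\beta/(\beta+1)}$. Both $\diag(y^{1/b},0)$ and
$\diag(0,1)$ give $\ffi\asymp y^{\beta+1}$. Their sum gives $\ffi\asymp y^{\beta-1}\delta^2$,
and $\delta/y\to\infty$. Hence (S) implies $\beta\le1$.

Now take $v=(1,0)$ and use \eqref{F-4.1}. In all cases
$\ffi(R_++R_-)\asymp\delta^{2b(\beta+1)}$. Assume (M), so that $\beta\ge1$, and let
$\eta=\delta^2$. Then $\ffi(R_+)$ is at least a constant times $\delta^{2b(\beta-1)+2}$. Since
$R_+\le R_++R_-$, this forces $b\le1/2$.

Assume (S). If $b<1/2$, take $\eta=\delta^{1/b}$. Then
$\ffi(R_\pm)\asymp\delta^{\beta+1}=o(\delta^{2b(\beta+1)})$, a contradiction. If $b>1$, then
$$
\ffi(P_0)=0,\qquad\ffi(P_1)\asymp\delta^{b(\beta+1)},\qquad
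\ffi(P_0+P_1)\asymp\delta^{\min\{b,2\}(\beta-1)+2}.
$$
The last exponent is less than $b(\beta+1)$, again a contradiction.

(3)\enspace Since $h(S,vv^*)=\<v,S^av\>^\beta$, it follows from \eqref{F-4.2} that (M) implies
$a\le1$ and (S) implies $1\le a\le2$. It remains to consider $\beta>1$. For $m,c>0$ put
$$
G:=\begin{bmatrix}1&0\\0&m\\\sqrt c&0\end{bmatrix},\qquad
T:=(GG^*)^{1/b},\qquad\Delta:=\diag(1,m).
$$
For a $2\times2$ matrix $S\ge0$, formula \eqref{F-3.1} and the polar decomposition of $G$ give
$$
h(S\oplus0,T)=\|G(\Delta S^a\Delta)^\beta G^*\|_\infty.
$$
Divide by $c$ and let $c\to\infty$. We see that
$$
\psi_m(S):=[(\Delta S^a\Delta)^\beta]
$$
inherits (M) or (S) from $h$, with a constant independent of $m$. For $m=1$, property (S) and
\eqref{F-4.2} give $a\beta\le2$. Since $a\ge1$, this implies $t\le3$.

Now let $m\to\infty$, and suppose that $Z=S^a$ has $Z_{22}>0$. The smaller eigenvalue of
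$\Delta Z\Delta$ stays bounded, and the larger one is asymptotic to $m^2Z_{22}$. The first
coordinate of the unit eigenvector of the latter has modulus $|Z_{12}|/(mZ_{22})+o(1/m)$.
Since $\beta>1$,
$$
m^{2-2\beta}\psi_m(S)\longrightarrow\chi(S):=Z_{22}^{\beta-2}|Z_{12}|^2.
$$
So $\chi$ also inherits (M) or (S). But $P_1\le I$ and $\chi(P_1)>0=\chi(I)$, so (M) fails.

Finally assume (S), and let $S_0:=\diag(1,\delta)$. Then $\chi(S_0)=0$ and
$\chi(P_1)\asymp\delta^{a\beta}$. For $Z=(S_0+P_1)^a$ we have $|Z_{12}|\asymp\delta$ and
$Z_{22}\asymp\delta^a+\delta^2\asymp\delta^a$. Hence
$\chi(S_0+P_1)\asymp\delta^{a\beta+2-2a}$. This forces $a\le1$, so $a=1$.
\end{proof}

\section{More discussions}

Relative entropies are additive, rather than multiplicative, for tensor products. The method
of Section 1 applies to them as well.

\begin{thm}\label{T-5.1}
Let $D(A,B)$ be a real function of $A,B\in\bP_n$, $n\ge1$, that satisfies {\rm(T1)} and
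{\rm(T2)}. Assume that $D(a,b)=a\log(a/b)$ for $n=1$, and that
$$
D(A\otimes A',B\otimes B')=D(A,B)\,\Tr A'+D(A',B')\,\Tr A.
$$
If $D$ is convex in each variable separately, then it is jointly convex.
\end{thm}

\begin{proof}
For $a,b>0$ we have $D(aA,bB)=aD(A,B)+a\log(a/b)\Tr A$. Hence, for $H>0$, the convex function
$x\mapsto D(A,B+xH)$ is bounded above as $x\to\infty$. It follows that $D$ is decreasing in
$B$. Convexity in $A$ gives
$$
D(A+A',B)\le D(A,B)+D(A',B)+(\log2)\Tr(A+A').
$$
For $X=(A,B)$, $Y=(A',B')$ and $\bar X=(\bar A,\bar B)=wX+w'Y$, these two facts yield
$$
D(\bar X)\le wD(X)+w'D(Y)+(\log2)\Tr\bar A.
$$

Follow the proof of Theorem \ref{T-1.1}. In \eqref{F-1.2}, the factor $\Gamma$ is replaced by
an additive error, equal to $\gamma:=\lceil\log_2L\rceil\log2$ times the trace of the first
component of the convex combination. Sum the analogue of \eqref{F-1.4} over $\lambda$, and
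that of \eqref{F-1.5} with the weights $\omega_{\mu\nu}$. Each contributes a total error of
$\gamma(\Tr\bar A)^N$. Thus
$$
D(\bar X^{\otimes N})\le\sum_{m=0}^N\binom Nm w^m(w')^{N-m}
D\bigl(X^{\otimes m}\otimes Y^{\otimes(N-m)}\bigr)+2\gamma(\Tr\bar A)^N.
$$
The left side is $N(\Tr\bar A)^{N-1}D(\bar X)$, and the sum on the right is
$N(\Tr\bar A)^{N-1}\{wD(X)+w'D(Y)\}$. Since $\gamma=O(\log N)$, it remains to divide by
$N(\Tr\bar A)^{N-1}$ and let $N\to\infty$.
\end{proof}

For $D(A,B)=\Tr A(\log A-\log B)$, the hypothesis only asks for convexity of $\Tr A\log A$ and
operator concavity of the logarithm. The conclusion is the joint convexity of Umegaki's
relative entropy, which is equivalent to strong subadditivity \cite{LR}.

\begin{example}\rm
Multiplicativity is essential in Theorem \ref{T-1.2}. For $c>0$ the function
$$
Q(A,B):=\Tr(A^4+B^4)+c\,\Tr|AB-BA|^2
$$
is homogeneous and satisfies (T1) and (T2). It is convex in each variable and jointly convex on
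scalars. If $AB\ne BA$, the last term vanishes at $(A,I)$ and at $(I,B)$ but not at their
midpoint. Hence $Q$ is not jointly convex for large $c$.
\end{example}

\section*{Concluding remarks}

The method has two limitations. Completely positive maps can be absorbed into the coefficients
by Stinespring's theorem, but merely positive maps cannot, since their tensor powers need not
be positive. For (i) with positive maps we refer to \cite{Hi1,Hi2,Zho}. Also, we have no
counterpart of Theorem \ref{T-2.1} for all anti-norms beyond Corollary \ref{C-2.4}. Suppose
that $F$ is a multiplicative matrix function of degree at most one and that every eigenvalue
of $F$ is increasing in $X$. We do not know whether $\|F\|_!$ must then be jointly concave for
every symmetric anti-norm.

\end{document}
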